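\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of the zero-one law for directional transience\\ of one dimensional excited random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Amir, Berger and Orenshtein that an excited random walk on $\Z$ in a stationary ergodic and elliptic cookie environment tends to $+\infty$ with probability zero or one. The proof is a reordering of the excursions of the walk on the two sides of one edge. It does not use ellipticity, and so it also answers their question of whether that assumption can be weakened.

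\medskip
\centerline{\bf R\'esum\'e}
\smallskip
\noindent Nous donnons une preuve courte de la loi du z\'ero-un d'Amir, Berger et Orenshtein pour la transience directionnelle des marches al\'eatoires excit\'ees sur $\Z$. Elle consiste \`a r\'eordonner des excursions et ne demande aucune hypoth\`ese d'ellipticit\'e.
\end{abstract}

\section{Introduction}

An excited random walk chooses each step with a bias that depends on its current site and on the number of times it has been there. The model originates with Benjamini and Wilson \cite{BW}, and the version with random stacks of cookies with Zerner \cite{Z}. For a survey see Kosygina and Zerner \cite{KZ}.

Write $\N=\{1,2,\dots\}$. A \emph{cookie environment} is a point $\omega$ of $\Omega=[0,1]^{\Z\times\N}$, a space which we equip with the product Borel $\sigma$-algebra. The shift $\theta$ acts on arrays indexed by $\Z\times\N$ by $(\theta\omega)(x,i)=\omega(x+1,i)$. A probability measure $\mu$ on $\Omega$ is \emph{stationary ergodic} if it is invariant and ergodic under $\theta$. It is \emph{elliptic} if it is carried by $(0,1)^{\Z\times\N}$.

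Under the quenched law $P_{\omega,x}$, the walk $(X_n)_{n\ge0}$ starts at $x$ and makes steps of $\pm1$, with
\[
P_{\omega,x}(X_{n+1}=X_n+1\mid X_0,\dots,X_n)=\omega\big(X_n,\#\{m\le n:X_m=X_n\}\big).
\]
The annealed law is $\PP_x=\int P_{\omega,x}\,d\mu(\omega)$. The events of transience to the right and to the left are
\[
A^+=\{X_n\to+\infty\},\qquad A^-=\{X_n\to-\infty\}.
\]
Amir, Berger and Orenshtein \cite[Theorem 1.2]{ABO} showed that $\PP_0(A^+)\in\{0,1\}$ for every stationary ergodic and elliptic $\mu$, in answer to \cite[Problem 3.5]{KZ}. They also asked the following.

\begin{prob}\label{prob}
Do the zero-one laws for $A^+$ and for $A^+\cup A^-$ survive a weakening of ellipticity?
\end{prob}

We prove their theorem by a much shorter argument, in which ellipticity plays no part.

\begin{thm}\label{thm:main}
For every stationary ergodic probability measure $\mu$ on $\Omega$, each of $\PP_0(A^+)$ and $\PP_0(A^-)$ is equal to $0$ or $1$.
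\end{thm}

It follows that $\PP_0(A^+\cup A^-)\in\{0,1\}$ as well, so both parts of Problem \ref{prob} have a positive answer.

The idea is to toss all the coins in advance and to run two walks, from $0$ and from $1$, each on its own copy of the outcomes. If the first tends to $+\infty$ then so does the second, since it is made of the same excursions in a different order, with one left out. Thus the event of transience to the right is contained in its own shift, and ergodicity makes it trivial.

\subsection{Law of Large Numbers}

The same reordering shows that $\PP_0(\sup_nX_n=+\infty)$ and $\PP_0(\inf_nX_n=-\infty)$ belong to $\{0,1\}$; see Remark \ref{rem:sup}. By \cite[Theorem 4.1]{KZ}, if $\mu$ is stationary ergodic and these two probabilities, together with $\PP_0(A^+)$ and $\PP_0(A^-)$, lie in $\{0,1\}$, then $X_n/n$ converges almost surely to a constant. Hence the application in \cite[Theorem 1.3]{ABO} also extends to non-elliptic environments.

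\begin{thm}
For every stationary ergodic $\mu$ there is a constant $v\in[-1,1]$ such that $X_n/n\to v$, $\PP_0$-almost surely.
\end{thm}

This application is not used below.

\subsection{Previous work}

Zerner \cite{Z} characterized transience for stationary ergodic environments in which all cookies are at least $\frac12$. Kosygina and Zerner did so for weakly elliptic i.i.d.\ environments with boundedly many biased cookies per site \cite{KZ08}. They later proved the zero-one law for $A^+\cup A^-$ for stationary ergodic elliptic $\mu$ \cite[Theorem 3.2]{KZ}. The proof in \cite{ABO} builds on that law and on a separate treatment of degenerate environments. It then rules out that both directions have positive probability, by means of two branching-like processes, a subduality between them, and density and martingale estimates. None of these steps is needed here.

Several of our ingredients have precedents. Arrow environments were studied by Holmes and Salisbury \cite{HS} and are used in \cite{ABO}, where their ergodicity is also noted. For cookies that are at least $\frac12$, Zerner observed that the motion to the right of a site does not depend on what happens to its left, and he combined an inequality between shifts with stationarity and ergodicity \cite[Lemma 3 and Theorem 9]{Z}. Deletion of excursions appears in \cite[Lemma 8]{Z} and \cite[Lemma 3.3]{KZ}. There it changes the path in a way that has to be given positive probability, whereas our reordering changes the starting point and leaves the arrows as they are. Walks from different starting points are compared on common instructions by Angel and Holroyd \cite[Theorem 1]{AH} for rotor walks, and by Orenshtein and dos Santos \cite{OS} in their zero-one law for dynamic random environments.

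The closest result to our key Proposition \ref{prop:main} is the comparison theorem for two ordered arrow environments in \cite[Theorem 1.3]{HS}. The proposition can be deduced from that theorem by inserting an extra right arrow at the bottom of the stack at $0$. What we add is a direct one-paragraph proof of the proposition, and the observation that it implies the whole zero-one law.

\subsection{Structure of the paper}

Section \ref{sec:prelim} constructs the walks from all starting points on one probability space. Section \ref{sec:proof} proves Theorem \ref{thm:main}. The Appendix proves the one standard fact from ergodic theory that we use. The proof of Theorem \ref{thm:main} relies on none of the works cited above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arrow environments}

An \emph{arrow environment} is an array $a\in\{-1,+1\}^{\Z\times\N}$. For $x\in\Z$, let $X^x=(X^x_n)_{n\ge0}$ be the path that starts at $x$ and, on its $i$-th visit to a site $y$, steps to $y+a(y,i)$. Each path $X^x$ counts only its own visits. The following is a restatement of this definition.

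\begin{obs}\label{obs}
An infinite nearest neighbor path starting at $x$ is equal to $X^x$ if and only if, for every site $y$, the directions of its successive steps out of $y$ form an initial segment (finite or infinite) of the sequence $a(y,1),a(y,2),\dots$
\end{obs}

\subsection{Random arrows}

Let $\mu$ be stationary ergodic, and let $\lambda$ be the law of an array $u=(u(y,i))_{y\in\Z,\,i\in\N}$ of independent uniform variables on $[0,1]$. Put $Q=\mu\times\lambda$. The map $\theta(\omega,u)=(\theta\omega,\theta u)$ preserves $Q$. Define
\[
a(y,i)=\begin{cases}+1&\text{if }u(y,i)<\omega(y,i),\\-1&\text{otherwise.}\end{cases}
\]
Given $\omega$, the arrows are independent and $a(y,i)=+1$ with probability $\omega(y,i)$. Since $X^0$ reads a new arrow at every step, its conditional law is $P_{\omega,0}$, and its law under $Q$ is $\PP_0$. Shifting $(\omega,u)$ shifts the arrows, so
\begin{equation}\label{eq:shift}
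X^0_n\circ\theta=X^1_n-1\qquad\text{for all }n\ge0.
\end{equation}

The next lemma is the classical fact that the product of an ergodic system and an i.i.d.\ shift is ergodic. Its proof is in the Appendix.

\begin{lem}\label{lem:erg}
If an event $B$ satisfies $B\subseteq\theta^{-1}B$, then $Q(B)\in\{0,1\}$.
\end{lem}

\section{Proof of the main result}\label{sec:proof}

The theorem rests on one deterministic statement.

\begin{prop}\label{prop:main}
In every arrow environment, if $X^0_n\to+\infty$ then $X^1_n\to+\infty$.
\end{prop}

We deduce the theorem first and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B=\{X^0_n\to+\infty\}$. By \eqref{eq:shift}, $\theta^{-1}B=\{X^1_n\to+\infty\}$, so Proposition \ref{prop:main} says that $B\subseteq\theta^{-1}B$. Lemma \ref{lem:erg} gives $\PP_0(A^+)=Q(B)\in\{0,1\}$. For $A^-$, apply this to $-X$, which is an excited random walk in the stationary ergodic environment $(1-\omega(-y,i))_{y,i}$.
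\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Cut the sequence of steps of $X^0$ just after each crossing of the edge $\{0,1\}$. Since $X^0_n\to+\infty$, there are finitely many crossings and the last is from $0$ to $1$. So for some $k\ge1$,
\[
X^0=L_1R_1\,L_2R_2\cdots L_kR_k .
\]
Here each $L_j$ goes from $0$ to $1$, each $R_j$ with $j<k$ goes from $1$ to $0$, and $R_k$ starts at $1$ and tends to $+\infty$. The steps out of sites $y\le0$ are exactly those in the $L$-blocks, and the steps out of sites $y\ge1$ are exactly those in the $R$-blocks. Now let
\[
Y=R_1L_1\,R_2L_2\cdots R_{k-1}L_{k-1}\,R_k ,
\]
which means $Y=R_1$ if $k=1$. The endpoints of consecutive blocks match, so $Y$ is a nearest neighbor path that starts at $1$ and tends to $+\infty$. It contains all the $R$-blocks in their original order, and all the $L$-blocks but the last in their original order. Hence, at every site $y$, the successive steps of $Y$ out of $y$ form an initial segment of those of $X^0$, and therefore of $a(y,1),a(y,2),\dots$. By Observation \ref{obs}, $Y=X^1$.
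\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{exam}
Suppose that $X^0=(0,-1,0,1,2,1,0,1,2,3,4,\dots)$. Its blocks are
\[
L_1=(0,-1,0,1),\quad R_1=(1,2,1,0),\quad L_2=(0,1),\quad R_2=(1,2,3,4,\dots),
\]
and $X^1=R_1L_1R_2=(1,2,1,0,-1,0,1,2,3,4,\dots)$.
\end{exam}

\begin{rem}\label{rem:sup}
Assume only that $\sup_nX^0_n=+\infty$, and cut $X^0$ in the same way. The path cannot end with an infinite $L$-block. If it ends with an infinite block $R_k$, define $Y$ as above. If there are infinitely many blocks, put $Y=R_1L_1R_2L_2\cdots$. In both cases Observation \ref{obs} gives $Y=X^1$ as before. Since $Y$ contains every $R$-block, $\sup_nX^1_n=+\infty$. By \eqref{eq:shift} and Lemma \ref{lem:erg}, $\PP_0(\sup_nX_n=+\infty)\in\{0,1\}$, and by reflection $\PP_0(\inf_nX_n=-\infty)\in\{0,1\}$. So all the zero-one laws asked for in \cite[Problem 3.5]{KZ} hold for every stationary ergodic $\mu$.
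\end{rem}

\begin{thebibliography}{9}

\bibitem{ABO}
G.~Amir, N.~Berger and T.~Orenshtein.
\newblock Zero-one law for directional transience of one dimensional excited random walks.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52(1):47--57, 2016. arXiv:1304.7287.

\bibitem{AH}
O.~Angel and A.~E. Holroyd.
\newblock Recurrent rotor-router configurations.
\newblock arXiv:1101.2484, 2011.

\bibitem{BW}
I.~Benjamini and D.~B. Wilson.
\newblock Excited random walk.
\newblock {\em Electron. Commun. Probab.}, 8:86--92, 2003.

\bibitem{HS}
M.~Holmes and T.~S. Salisbury.
\newblock A combinatorial result with applications to self-interacting random walks.
\newblock {\em J. Combin. Theory Ser. A}, 119(2):460--475, 2012.

\bibitem{KZ08}
E.~Kosygina and M.~P.~W. Zerner.
\newblock Positively and negatively excited random walks on integers, with branching processes.
\newblock {\em Electron. J. Probab.}, 13:1952--1979, 2008.

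\bibitem{KZ}
E.~Kosygina and M.~P.~W. Zerner.
\newblock Excited random walks: results, methods, open problems.
\newblock {\em Bull. Inst. Math. Acad. Sin. (N.S.)}, 8:105--157, 2013.

\bibitem{OS}
T.~Orenshtein and R.~S. dos Santos.
\newblock Zero-one law for directional transience of one-dimensional random walks in dynamic random environments.
\newblock arXiv:1507.03617, 2015.

\bibitem{Z}
M.~P.~W. Zerner.
\newblock Multi-excited random walks on integers.
\newblock {\em Probab. Theory Related Fields}, 133(1):98--122, 2005.

\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{lem:erg}}

Write $\E$ for expectation under $Q$. We claim that for all $f,g\in L^2(Q)$,
\begin{equation}\label{eq:ces}
\lim_{n\to\infty}\frac1n\sum_{m=0}^{n-1}\E[f\cdot(g\circ\theta^m)]=\E f\;\E g.
\end{equation}
First let $f=\varphi(\omega)\psi(u)$ and $g=\varphi'(\omega)\psi'(u)$, where the four factors are bounded and measurable, and $\psi,\psi'$ depend on finitely many coordinates. For large $m$ the variables $\psi$ and $\psi'\circ\theta^m$ are independent, so the $m$-th term equals $\E[\varphi\cdot(\varphi'\circ\theta^m)]\,\E\psi\,\E\psi'$. The ergodic theorem for $\mu$ then gives \eqref{eq:ces}. Such products span a dense subspace of $L^2(Q)$. The averages in \eqref{eq:ces} and its right hand side are bilinear in $(f,g)$ and bounded in absolute value by $\|f\|_2\|g\|_2$, so \eqref{eq:ces} extends to all $f$ and $g$.

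Now take $f=g=\mathbf 1_B$. Since $B\subseteq\theta^{-m}B$ for every $m\ge0$, each term of the sum equals $Q(B)$. Thus $Q(B)=Q(B)^2$. \qed

\end{document}
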